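\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\extpc}{\ensuremath{\mathsf{Ext}\textrm{-}\mathsf{PC}}}
\newcommand{\extpcsq}{\ensuremath{\mathsf{Ext}\textrm{-}\mathsf{PC}^{\surd}}}
\newcommand{\extls}{\ensuremath{\mathsf{Ext}\textrm{-}\mathsf{LS}_{+,*}}}
\newcommand{\ebvp}{\ensuremath{\mathsf{eBVP}}}

\title{Simulating inequalities with the Binary Value Principle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Binary Value Principle ({\ebvp}) states that $M+\sum_i 2^ib_i\neq0$ for Boolean $b_i$ and an integer $M>0$. Alekseev and Hirsch \cite{AH22} proved that Extended Polynomial Calculus ({\extpc}) with an {\ebvp} rule simulates the semialgebraic system {\extls}, at a cost polynomial in the syntactic size. Their proof rests on verifying circuits for signed binary arithmetic inside the proof system. We give a short, self-contained proof that replaces these circuits by a single rewriting step, $a+b+c=u+2v$, and a single invariant, the total weight of the coefficients. Our simulation uses the principle only once, in its last step. We also give short proofs of the two other results of \cite{AH22}: the simulation of the Square Root Rule, and the lower bound on deriving unsatisfiable CNFs from {\ebvp}.
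\end{abstract}

\tableofcontents

\section{Introduction}
Extension variables \cite{Tse68} let Polynomial Calculus \cite{CEI96} name the binary digits of a number. The resulting system {\extpc} can therefore express an inequality $p\ge0$ by an equation $p=\sum_i2^ib_i$ with Boolean $b_i$. What it cannot do efficiently is refute such an equation when $p=-1$: Alekseev \cite{Ale26} proved that this requires exponential size.

This equation is the Binary Value Principle of Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT24}. They showed that it is all the Ideal Proof System needs in order to simulate its semialgebraic counterpart, as long as the numbers involved have polynomial length. Alekseev and Hirsch \cite{AH22} proved the analogous theorem for {\extpc}, whose proofs are checked without identity testing. In related work, Impagliazzo, Mouli and Pitassi \cite{IMP20} simulated semialgebraic systems in constant-depth extensions of Polynomial Calculus, with inequalities encoded by bit vectors.

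\emph{Our results.} We give new proofs of the results of \cite{AH22}, with the first as our main subject.
\begin{enumerate}
\item An {\extls} refutation of syntactic size $S$ yields an $\extpc+\ebvp$ refutation of size $\poly(S)$ (Theorem~\ref{th:main}). The proof gives slightly more: {\extpc} alone derives one instance $1+\sum_i2^ib_i=0$ of the principle. The simulation in \cite{AH22} also applies the {\ebvp} rule, with multipliers, at each input axiom.
\item The same lemmas show that {\ebvp} eliminates the square root rule of \cite{GH03} (Theorem~\ref{th:sqrt}).
\item By a separate argument, deriving an unsatisfiable CNF from an $n$-bit instance of {\ebvp} requires size $\Omega(2^{n/2})$ (Theorem~\ref{th:cnf}). The bound stated in \cite{AH22} is $\Omega(2^{n/3})$.
\end{enumerate}

\emph{Our methods.} We keep the plan of \cite{AGHT24,AH22}: express each line through bits, and apply {\ebvp} to the last line. Those papers evaluate the lines in two's complement, using circuits for carries, addition, absolute value, and unsigned and signed multiplication. They then derive that the circuits compute the right values, and separately that the sign bits vanish. Two central statements of \cite{AH22}, Lemmas~4.1 and~4.3, are proved by reference to \cite{AGHT24}.

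We represent a number by an unordered sum of bits with coefficients $\pm2^i$, repetitions allowed. Such sums are added by concatenation and multiplied by opening brackets, so there is no adder or multiplier to verify. A sum is nonnegative when it has no negative coefficient, and both operations visibly preserve this property. To keep the sums short, we replace three bits with equal coefficients by a parity bit and a carry bit. Since $1+1+1=1+2$, this preserves the total weight of the coefficients. The weight bounds the length of every number, and it also tells us when the process ends in an ordinary binary expansion.

The three-to-two step is classical: it is the carry-save compression of Wallace \cite{Wal64} and Dadda \cite{Dad65}. Buss \cite{Bus87} used carry-save addition in Frege proofs. E\'en and S\"orensson \cite{ES06} apply the step to weighted sums of bits, and Gocht et al.\ \cite{GMNO22} certify such encodings by adding up the local equations. Our contribution is the observation that this step and its invariant suffice for the entire simulation.

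\emph{The organization of the paper.} Section~\ref{sec:prelim} contains the definitions. Sections~\ref{sec:bits} and~\ref{sec:main} contain the complete proof of the main theorem, which uses no outside result. Sections~\ref{sec:sqrt} and~\ref{sec:cnf} treat the other two theorems, and Section~\ref{sec:further} poses two questions.

\section{Preliminaries}\label{sec:prelim}
We use the proof systems of \cite{AH22}. Until Section~\ref{sec:cnf}, everything is over $\mathbb Z$. The \emph{size} of a polynomial is $\sum(\lceil\log_2|a|\rceil+1)$ over its nonzero coefficients $a$; the zero polynomial has size $1$. The size of a derivation is the total size of its lines.

\begin{definition}[syntactic length]
The syntactic length $\ell$ of a node of an algebraic circuit is $0$ for an input variable or the constant $0$, and $\lceil\log_2|c|\rceil$ for any other constant $c$. For gates,
\[
\ell(G+H)=\max(\ell(G),\ell(H))+1,\qquad \ell(G\cdot H)=\ell(G)+\ell(H)+3.
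\]
\end{definition}

\subsection{Algebraic proof systems}
Fix a system of equations $f_1=0,\ldots,f_k=0$ in the input variables $x_1,\ldots,x_n$.

\begin{definition}[{\extpc} and its additional rules]
The axioms of {\extpc} are the polynomials $f_j$, the polynomials $x_i^2-x_i$, and the extension axioms $y-h$, where $y$ is a new variable and $h$ is a polynomial in earlier variables. From lines $r,r'$ one may derive $\alpha r+\beta r'$ for scalars $\alpha,\beta$, and $zr$ for a variable $z$. A refutation ends with a nonzero constant.
\begin{itemize}
\item In $\extpc+\ebvp$ one may also derive a polynomial $g$ from the lines $g\cdot(M+\sum_{i=0}^t2^ib_i)$ and $b_0^2-b_0,\ldots,b_t^2-b_t$. Here $M>0$ is an integer and the $b_i$ are polynomials.
\item A superscript $\surd$ indicates that one may also derive $g$ from $g^2$.
\end{itemize}
\end{definition}

To derive $p=q$ means to derive the line $p-q$. The \emph{cost} of a step is the size of the lines it adds to the derivation. A line can be multiplied by any polynomial, one monomial at a time. Hence derived equations $p=P$ and $q=Q$ can be multiplied as well as added, because
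\[
pq-PQ=q(p-P)+P(q-Q).
\]
The cost is polynomial in the sizes and degrees of $p,q,P,Q$. We use this without further comment.

\subsection{A semialgebraic proof system}
\begin{definition}[{\extls}]\label{def:ls}
An {\extls} refutation of the inequalities $f_j\ge0$, $-f_j\ge0$ $(1\le j\le k)$ is a sequence $p_1\ge0,\ldots,p_m\ge0$, where $p_m=-M$ is a negative integer and each $p_i$ is one of the following:
\begin{enumerate}
\item[(i)] $\pm f_j$, or $\pm(x_j^2-x_j)$, or $\pm(y-h)$ for an extension variable $y$ with definition $h$;
\item[(ii)] $x_j$ or $1-x_j$;
\item[(iii)] $z^2$ for an input or extension variable $z$;
\item[(iv)] the sum or the product of two earlier lines.
\end{enumerate}
A definition $h$ is a constant, an earlier variable, or the sum or product of two of these.
\end{definition}

The refutation determines a circuit in $x_1,\ldots,x_n$. Extension variables are computed according to their definitions. The lines $\pm f_j$, $x_j$ and $1-x_j$ get circuits that compute them, and the remaining lines of type (i) get the constant $0$. A line of type (iii) or (iv) gets the corresponding gate. Let $\ell_i$ be the syntactic length of the node assigned to $p_i$. An immediate induction gives $\deg p_i\le\ell_i+3$.

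\begin{definition}[syntactic size]
The refutation has syntactic size at most $S$ if its size and all the lengths $\ell_i$ are at most $S$.
\end{definition}

\begin{note}
The parameter in \cite{AH22} serves as a bound on both quantities as well: Lemma~3.1 there is polynomial in the ordinary size, and Theorem~5.1 there writes out every line. The lengths alone cannot suffice. Adding the polynomials $-x_1,\ x_1-x_2,\ \ldots,\ x_{n-1}-x_n,\ x_n-1$ along a balanced tree gives $-1$ with all $\ell_i=O(\log n)$, yet every refutation of these $n+1$ equations must use all of them.
\end{note}

\section{Bit sums and basic lemmas}\label{sec:bits}
All derivations in this section are in {\extpc}, without {\ebvp}.

\subsection{Definition of bit sums}
A \emph{bit} is a variable $b$ for which $b^2=b$ has been derived. A fixed polynomial identity that holds on $\{0,1\}^3$ can be derived for any three bits at constant cost. Indeed, reducing it by the three equations $b^2=b$ leaves a multilinear polynomial that vanishes on $\{0,1\}^3$, and such a polynomial is zero.

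Let $\varphi=\varphi(a,b,c)$ be the multilinear polynomial of a Boolean function of three bits, not necessarily distinct. An extension variable $d$ defined as $\varphi$ is again a bit, since
\[
d^2-d=(d+\varphi-1)(d-\varphi)+(\varphi^2-\varphi).
\]
We therefore treat $0$, $1$, $1-a$, $ab$ and $abc$ as bits, tacitly naming them by extension variables. Taking $u$ to be the parity and $v$ the majority of $a,b,c$, we also derive, at constant cost,
\begin{equation}\label{eq:carry}
a+b+c=u+2v.
\end{equation}

\begin{definition}[bit sum]
A bit sum is an expression $\sum_jc_jb_j$, where the $b_j$ are bits and $c_j\in\{\pm1,\pm2,\pm4,\ldots\}$. Both bits and coefficients may repeat. Its \emph{weight} is $\sum_j|c_j|$. It is \emph{positive} if no $c_j$ is negative; in particular, the empty sum is positive.
\end{definition}

For example, the binary expansion of an integer $c$ is a bit sum of weight $|c|$ in which every bit is $1$.

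\subsection{The carry lemma}
\begin{lemma}[carry lemma]\label{lem:carry}
Let $A$ be a bit sum with $N$ terms and weight less than $2^L$. At cost $\poly(N+L)$ one can derive:
\begin{enumerate}
\item[(a)] $A=A'$, where $A'$ is a bit sum of the same weight with at most $4L$ terms, positive if $A$ is;
\item[(b)] $A=\sum_{i<L}2^ib_i$ for some bits $b_i$, provided that $A$ is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) While three terms have the same coefficient $w$, use \eqref{eq:carry} to replace $wa+wb+wc$ by $wu+2wv$. This preserves weight and positivity, and lowers the number of terms by one. After at most $N$ steps, each of the possible coefficients $\pm2^i$, $i<L$, occurs at most twice.

(b) First raise the weight to exactly $2^L-1$ by appending at most $L$ terms whose bit is $0$. Then proceed as in (a). If the coefficient $2^i$ occurs $n_i$ times at the end, then
\[
\sum_{i<L}n_i2^i=2^L-1,\qquad n_i\in\{0,1,2\}.
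\]
Parity forces $n_0=1$. Subtracting $1$ and halving, we get $n_1=1$, and so on.
\end{proof}

\subsection{Sums, products and squares}
\begin{definition}[representation]
An \emph{$\ell$-representation} of a polynomial $p$ is a derived equation $p=A$, where $A$ is a bit sum of weight at most $2^\ell$ with at most $4(\ell+1)$ terms. It is positive if $A$ is positive.
\end{definition}

An $\ell$-representation is also an $\ell'$-representation for every $\ell'\ge\ell$. In the next two lemmas the cost is polynomial in $\ell,\ell'$ and in the sizes and degrees of $p,q$.

\begin{lemma}[sums and products]\label{lem:ring}
From an $\ell$-representation of $p$ and an $\ell'$-representation of $q$ one can derive a $(\max(\ell,\ell')+1)$-representation of $p+q$ and an $(\ell+\ell')$-representation of $pq$. If the given representations are positive, so are the new ones.
\end{lemma}
\begin{proof}
Concatenate the two bit sums, or multiply them term by term. The weights add or multiply, respectively. Then apply Lemma~\ref{lem:carry}(a).
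\end{proof}

\begin{lemma}[squares]\label{lem:square}
From any $\ell$-representation of $p$ one can derive a positive $(2\ell+3)$-representation of $p^2$.
\end{lemma}
\begin{proof}
Put $K=2^{\ell+1}$. Rewrite each negative term $-cb$ as $c(1-b)-c$. The subtracted constants total at most $2^\ell$, so they are absorbed when we add $K$. Thus $K+p$ equals a positive bit sum of weight at most $K+2^\ell<2^{\ell+2}$. Lemma~\ref{lem:carry}(b) gives bits $b_0,\ldots,b_\ell,s$ with
\[
K+p=B+Ks,\qquad\text{where } B=\sum_{i\le\ell}2^ib_i.
\]
Let $C=1+\sum_{i\le\ell}2^i(1-b_i)$, so that $B+C=K$. Substituting this for $K$, and then squaring and using $s^2=s$, we derive
\begin{equation}\label{eq:square}
p=sB-(1-s)C,\qquad p^2=sB^2+(1-s)C^2.
\end{equation}
Both $B$ and $C$ are positive bit sums of weight at most $K$. So the last expression, multiplied out term by term, is a positive bit sum of weight at most $2K^2=2^{2\ell+3}$. Apply Lemma~\ref{lem:carry}(a).
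\end{proof}

\section{\texorpdfstring{$\extpc+\ebvp$ simulates {\extls}}{Ext-PC + eBVP simulates Ext-LS}}\label{sec:main}
\begin{theorem}[{cf.\ \cite[Theorem~5.2]{AH22}}]\label{th:main}
If the inequalities $f_j\ge0$, $-f_j\ge0$ $(1\le j\le k)$ have an {\extls} refutation of syntactic size at most $S$, then the equations $f_1=0,\ldots,f_k=0$ have an $\extpc+\ebvp$ refutation of size $\poly(S)$. The latter uses the {\ebvp} rule only in its last step, with multiplier $1$ and constant $1$.
\end{theorem}
\begin{proof}
Let $p_1\ge0,\ldots,p_m\ge0$ be the given refutation. We keep its extension variables and their definitions.

\emph{Variables.} Consider the variables that are squared in lines of type (iii), together with all variables and constants on which they depend. There are $O(S)$ of them, and each has syntactic length at most $S$. In order of definition, we give each such $z$ an $\ell(z)$-representation. An input variable is a bit, a constant has its binary expansion, and for an extension variable we use its axiom and Lemma~\ref{lem:ring}.

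\emph{Lines.} By induction on $i$, we derive a \emph{positive} $\ell_i$-representation of $p_i$. The cases are those of Definition~\ref{def:ls}.
\begin{enumerate}
\item[(i)] Up to sign, $p_i$ is an axiom of {\extpc}. So $p_i=0$ is derivable, and we take the empty sum.
\item[(ii)] Here $p_i$ is a single bit.
\item[(iii)] Apply Lemma~\ref{lem:square} to $z$, noting that $\ell_i=2\ell(z)+3$.
\item[(iv)] Apply Lemma~\ref{lem:ring} to the two premises.
\end{enumerate}

\emph{The contradiction.} For the last line we have derived $-M=A$, where $A$ is positive and has weight at most $2^S$. Since $1\le M\le2^S$, the bit sum $(M-1)+A$ is positive and has weight less than $2^{S+1}$. Lemma~\ref{lem:carry}(b) turns $M+A=0$ into
\[
1+b_0+2b_1+\dots+2^Sb_S=0
\]
for some bits $b_i$. The {\ebvp} rule now yields $1=0$.

We applied the lemmas $O(S)$ times, always with length parameters $O(S)$ and to polynomials of size and degree $O(S)$. The total size is therefore $\poly(S)$.
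\end{proof}

\section{\texorpdfstring{$\extpc+\ebvp$}{Ext-PC + eBVP} simulates the square root rule}\label{sec:sqrt}
Let $g$ be a polynomial in input and extension variables. Consider the circuit that computes, monomial by monomial, both $g$ and the definitions on which $g$ depends. The \emph{syntactic size} of $g$ is the larger of the syntactic length of this circuit and its size, counting nodes and the bits of constants. (In \cite{AH22} any reasonable circuit is allowed. The proof below needs only a short derivation of the equality between $g$ and the output.)

\begin{theorem}[{cf.\ \cite[Theorem~6.1]{AH22}}]\label{th:sqrt}
If a system has an $\extpcsq+\ebvp$ refutation whose lines have total syntactic size $S$, then it has an $\extpc+\ebvp$ refutation of size $\poly(S)$.
\end{theorem}
\begin{proof}
It suffices to derive a line $g$ from $g^2$ at cost $\poly(S)$. Applying Lemma~\ref{lem:ring} gate by gate, we get an $S$-representation of $g$, and hence the equations \eqref{eq:square} with $p=g$. As $g^2=0$, the positive bit sum $sB^2+(1-s)C^2$ equals $0$.

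Let $cd$ be any term of this sum, with coefficient $c$ and bit $d$. By Lemma~\ref{lem:carry}(b), the other terms add up to $\sum_i2^ie_i$ for some bits $e_i$. As in \cite[Lemma~4.2]{AH22}, we multiply by $d$ and use $d^2=d$. This gives $d\cdot(c+\sum_i2^ie_i)=0$, so $d=0$ by {\ebvp}.

The bits of the sum include $1-s$ and all $sb_ib_i=sb_i$. Hence $g=sB-(1-s)C=0$.
\end{proof}

\section{Unsatisfiable CNFs are hard to derive from \texorpdfstring{{\ebvp}}{eBVP}}\label{sec:cnf}
We now allow rational coefficients and scalars, which covers derivations over $\mathbb Z$ as a special case. A coefficient with denominator $b$ contributes an additional $\lceil\log_2b\rceil$ to the size. A clause is translated into a product of variables $y$ and $\neg y$ that vanishes exactly when the clause is satisfied, where $\neg y$ is an extension variable defined as $1-y$. To \emph{derive a CNF} is to derive a nonzero constant multiple of each of its clauses, and of $y^2-y$ for each of its variables $y$. These may be extension variables.

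We use the divisibility method of \cite{AGHT24,Ale26,AH22}. Reducing the derivation modulo a prime directly makes its translation from $\mathbb Q$ to $\mathbb Z$ unnecessary.

\begin{theorem}[{cf.\ \cite[Theorem~7.3]{AH22}}]\label{th:cnf}
Let $M>0$ be an integer. Every {\extpcsq} derivation over $\mathbb Q$ of an unsatisfiable CNF from $M+\sum_{i=1}^n2^{i-1}x_i=0$ has size $\Omega(2^{n/2})$.
\end{theorem}
\begin{proof}
Let $S$ be the size. By Cramer's rule, the scalars in each of the at most $S$ steps $\alpha r+\beta r'$ can be chosen to have $O(S)$ bits. Let $D$ be the product of the numerators and denominators of all nonzero scalars and all nonzero coefficients of lines. Then $D\ne0$ and $\log_2|D|=O(S^2)$.

Suppose that a prime $q\le2^n$ does not divide $D$. Choose $x\in\{0,1\}^n$ with $M+\sum_i2^{i-1}x_i\equiv0\pmod q$. Evaluate the extension variables in $\mathbb F_q$ by their definitions. If a definition has a denominator divisible by $q$, its axiom is not a line, and we give the variable the value $0$. All axioms in the derivation now vanish in $\mathbb F_q$. Every rule, including the square root rule, preserves vanishing. The constants in front of the clauses and of the polynomials $y^2-y$ are nonzero in $\mathbb F_q$. So the variables of the CNF take values in $\{0,1\}$ and satisfy every clause, which is impossible.

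Thus every prime $q\le2^n$ divides $D$. By Chebyshev's theorem, the product of the primes up to $N\ge2$ is $2^{\Omega(N)}$. Hence $S^2=\Omega(2^n)$.
\end{proof}

\section{Further research}\label{sec:further}
Theorem~\ref{th:main}, like the original theorem, depends on syntactic length, which repeated squaring can make exponential. Is there a simulation that is polynomial in the ordinary size and degree alone?

Alekseev and Hirsch ask how weak the algebraic system can be made, for instance in depth. The steps in Lemma~\ref{lem:carry} may be performed in any order, and we have not tried to schedule them. How shallow can the resulting definitions be?

\end{document}
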